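# Matching tail bounds at all time scales for probabilistic pushdown automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail of the termination time of a probabilistic pushdown automaton at every time, up to a constant factor, a constant dilation of time and an additive term $e^{-n}$. The constants depend only on the number of symbols. They do not depend on the rule probabilities or on the distance from criticality. When the constants may also depend on the least rule probability, we obtain a closed formula with no additive term. We also prove two universal tail bounds with optimal exponents.

## 1. Introduction

A *pBPA* $\Delta$ has an alphabet $\Gamma$ of $N$ symbols and a finite list of rules $X\xrightarrow{q}\alpha$, with $\alpha\in\Gamma^{\le2}$ and $q>0$. The probabilities of the rules for each $X$ sum to 1. A step rewrites the top stack symbol. The termination time $T_X$ is the number of nodes of the random derivation tree with root $X$, which is a multitype Galton–Watson tree.

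Throughout, **every symbol terminates almost surely**. By [1, Section 3], the runtime of any probabilistic pushdown automaton, conditioned on termination in a given state, is the runtime of such a pBPA. An automaton with $k$ states and $l$ stack symbols gives $N\le k^2l$.

Fix a start symbol $X_0$ and put $T=T_{X_0}$. Let $p$ be the least rule probability, and let $\mu_X=\mathbb ET_X$. Let $A_{XY}$ be the expected number of $Y$-children of an $X$-node. A *class* is a strongly connected component of the graph of $A$, possibly a single vertex without a loop. We write $\rho$ for spectral radius and $A_S$ for a principal submatrix. A class $C$ is *critical* if $\rho(A_C)=1$.

### Previous results

The main theorem of Brázdil, Kiefer, Kučera and Hutařová Vařeková [1] gives three alternatives when all symbols are reachable from $X_0$:

1. $T$ is bounded.
2. $\mathbb ET<\infty$, and $p^n\le\mathbb P(T\ge n)\le\exp(1-n/(8\mu_{\max}^2))$ for $n\ge2\mathbb ET$.
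3. $\mathbb ET=\infty$, and $cn^{-1/2}\le\mathbb P(T\ge n)\le18hNp^{-3N}n^{-1/(2^{h+1}-2)}$ for $n\ge n_0$.

Here $h$ is the height of the graph of classes, and $c,n_0$ are unspecified constants depending on $\Delta$.

The limiting behaviour of a fixed system is now well understood. Banderier and Drmota [2] describe the coefficient asymptotics of positive algebraic systems and show that the exponents are dyadic. Etessami, Stewart and Yannakakis [3] control perturbations of stochastic grammars through the *critical depth* $d$, the largest number of critical classes on a path. Sornette, Lippiello and Petrillo [4] derive the tail law $n^{-2^{-d}}$ and discuss crossovers near criticality. Boreale, Collodi and Pompa Di Gregorio [5] compute exact asymptotics and exponential bounds for a class of one-counter programs.

We therefore do not claim the exponent $2^{-d}$ as new. However, weak links and nearly critical classes can delay the limiting behaviour arbitrarily long. Our contribution is a pair of **matching bounds for all times, uniform over all systems**. To our knowledge, the three theorems below are new.

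### New results

For $x\in\mathbb R^\Gamma$ define the matrix
$$B[x]_{XY}=\sum_{X\xrightarrow{q}YZ}q\,x_Z+\sum_{X\xrightarrow{q}ZY}q\,x_Z .$$
If $\rho(A)<1$, put $G=(I-A)^{-1}$, so that $\mu=G\mathbf 1$, and define
$$\Lambda=I+B[\mu],\qquad \tau=\tau(\Delta)=\operatorname{tr}(G\Lambda)+N\mu_{\max}.$$
Otherwise put $\tau=\infty$, with $1/\infty=0$.

Take an ordering $Y_1,\dots,Y_N$ of $\Gamma$. Let $\Delta_i$ be the pBPA on $\{Y_i,\dots,Y_N\}$ obtained by erasing the other symbols from all right-hand sides. Assign each node of the derivation tree to the least $i$ such that $Y_i$ occurs on the path from the root to that node, endpoints included. Let $T_i$ count the nodes assigned to $i$, so that $T=\sum_iT_i$. Define
$$a_i(s)=1-\mathbb E(1+s)^{-T_i},\qquad \Phi(t)=\sum_{i=1}^Na_i(1/t)\,e^{-t/\tau(\Delta_i)}.$$
Each $\tau(\Delta_i)$ comes from linear algebra, and each value $a_i(s)$ comes from two quadratic systems in at most $N$ variables (Section 2).

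Let $\tilde T$ be the runtime when the steps take independent $\mathrm{Exp}(1)$ times.

**Theorem 1.** There is $K=2^{O(N)}$, depending only on $N$, such that every $\Delta$ has an ordering for which, for all $t>0$ and all integers $n\ge1$,
$$K^{-1}\Phi(Kt)\le\mathbb P(\tilde T\ge t)\le36\,\Phi\Big(\frac t{4N}\Big),$$
$$K^{-1}\Phi(Kn)-e^{-n}\le\mathbb P(T\ge n)\le72\,\Phi\Big(\frac n{8N}\Big).$$
The upper bounds hold for every ordering. Hence $\Phi$ may be replaced by its minimum over all orderings.

A *chain* $\pi=(C_1,\dots,C_k)$ is a sequence of distinct classes with $X_0\in C_1$ and an edge from each $C_i$ to $C_{i+1}$. Put $\delta_i=1-\rho(A_{C_i})$ and
$$\varphi_\delta(x)=\min\{x/\delta,\sqrt x\},\qquad U_\pi=\varphi_{\delta_1}\circ\dots\circ\varphi_{\delta_k},\qquad \gamma_\pi=\min_i\,\delta_i^2\delta_{i+1}\cdots\delta_k,$$
where $\varphi_0(x)=\sqrt x$.

**Theorem 2.** Suppose $T$ is unbounded. There is $K'=p^{-O(N)}$, depending only on $N$ and $p$, such that for all $n\ge1$,
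$$\frac1{K'}\max_\pi U_\pi(1/n)\,e^{-K'\gamma_\pi n}\ \le\ \mathbb P(T\ge n)\ \le\ K'\max_\pi U_\pi(1/n)\,e^{-\gamma_\pi n/K'}.$$

This formula covers alternatives 2 and 3 and the transition between them. It contains the known law, since a chain with $d\ge1$ critical classes has $\gamma_\pi=0$ and $U_\pi(s)=\Theta(s^{2^{-d}})$ as $s\to0$.

For example, take two classes in a chain, both with gap $\delta$, and keep $N$ and $1/p$ bounded. The tail has order
$$n^{-1/4}\quad(n\le\delta^{-2}),\qquad(\delta n)^{-1/2}\quad(\delta^{-2}\le n\le\delta^{-3}),\qquad\delta e^{-\Theta(\delta^3n)}\quad(n\ge\delta^{-3}).$$
The upper bound in alternative 2 is trivial here until $n$ has order $\delta^{-4}$.

**Theorem 3.** For all $n\ge1$:

(a) If $\mathbb P(T_Y\le m)\ge\frac12$ for every symbol $Y$, then $\mathbb P(T\ge n)\le9\,(m/n)^{2^{-N}}$.

(b) If $1<\mu_{\max}<\infty$, then $\mathbb P(T\ge n)\le2\,(1-\mu_{\max}^{-2})^{(n-1)/2}$.

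The exponent in (a) is optimal for bounds with a constant depending only on $N$, even among strongly connected systems. The exponential rate in (b) is optimal for every value of $\mu_{\max}$.

The main step in the proof of Theorem 1 is in Section 5. A determinant inequality produces one symbol whose Laplace transform is far from linear at all time scales up to $\tau$. Its tail can then be read off from its transform. We erase that symbol and repeat.

## 2. Preliminaries

Vector and matrix inequalities are entrywise. Erasing symbols from right-hand sides prunes the derivation tree, so it preserves almost-sure termination.

**Matrices.** Almost-sure termination implies $\rho(A)\le1$ [6]. Thus $L=I-A$ has nonnegative principal minors.

A *Z-matrix* has nonpositive off-diagonal entries. We call a Z-matrix $P$ an *M-matrix* if $Px>0$ for some $x>0$. We use these standard facts [7]:

- An M-matrix has positive principal minors and a nonnegative inverse.
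- If $P$ is an M-matrix and $Q\ge P$ is a Z-matrix, then $Q$ is an M-matrix and $\det Q\ge\det P$.
- $L$ is an M-matrix if $\rho(A)<1$.

We also use the loop-erasure expansion (see [8, Chapter 9]). If $J\ge0$ and $\rho(J)<1$, then
$$(I-J)^{-1}_{XY}=\sum_\omega J_\omega\prod_{i=1}^r\frac1{1-R_i}=\sum_\omega J_\omega\frac{\det(I-J)_{\Gamma\setminus\omega}}{\det(I-J)}.\tag{1}$$
Here $\omega=(\omega_1,\dots,\omega_r)$ ranges over simple paths from $X$ to $Y$, and $J_\omega$ is the product of its edge weights. The number $R_i<1$ is the total weight of first-return loops at $\omega_i$ that avoid $\omega_1,\dots,\omega_{i-1}$. The first equality splits a walk at successive last visits. The second is Cramer's rule, telescoped. Empty determinants equal 1.

**Generating functions.** Put $f_X(x)=\sum_{X\xrightarrow{q}\alpha}q\prod_{Y\in\alpha}x_Y$, counting multiplicities. Then
$$f(\mathbf1+x)=\mathbf1+Ax+\tfrac12B[x]x,\qquad f'(\mathbf1+x)=A+B[x].$$
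For $x\ge0$ we have $0\le B[x]\le\|x\|_\infty A$.

The series $F_X(z)=\mathbb Ez^{T_X}$ satisfy $F=zf(F)$. For $z\ge0$, induction on tree height gives
$$x\ge0,\quad zf(x)\le x\quad\Longrightarrow\quad F(z)\le x.\tag{2}$$

To compute $a_i(s)$, work in $\Delta_i$ with $z=1/(1+s)$. First find the least nonnegative solution $F$ of $F=zf(F)$. Then find the least nonnegative solution of $x_{Y_i}=F_{Y_i}$ and $x_X=f_X(x)$ for $X\ne Y_i$. We have $a_i(s)=1-x_{X_0}$, or $a_i=0$ if $X_0$ was erased.

**Continuous time.** Give each node an independent $\mathrm{Exp}(1)$ duration, and let $\tilde T_X$ be the total. A sum of $n$ durations is at least $n/2$ with probability at least $1/2$, by Markov's inequality for a Poisson variable of mean $n/2$. It is at least $4n$ with probability at most $2^ne^{-2n}$, by Chernoff's bound. Hence
$$\mathbb P(\tilde T\ge4n)-e^{-n}\le\mathbb P(T\ge n)\le2\,\mathbb P(\tilde T\ge n/2).\tag{3}$$

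For $s>0$ put
$$u_X(s)=1-\mathbb Ee^{-s\tilde T_X}=1-F_X\Big(\frac1{1+s}\Big),\qquad w_X(s)=u_X(s)-su_X'(s).$$
The function $u_X$ is increasing and concave, tends to 0 at 0, and satisfies $s/(1+s)\le u_X(s)\le s\mu_X$. The equation for $F$ becomes
$$Lu+\tfrac12B[u]u=s(\mathbf1-u).\tag{4}$$
Also $w_X(s)=\mathbb E\psi(s\tilde T_X)$, where $\psi(x)=1-e^{-x}-xe^{-x}$ satisfies
$$\tfrac12(1-e^{-x})^2\le\psi(x)\le\min\{1,\ x(1-e^{-x})\}\qquad(x\ge0).\tag{5}$$
In particular, $w_X\ge u_X^2/2$ by Jensen's inequality.

**Trees with a distinguished node.** Let $z=1/(1+s)$ with $s>-1$, and put
$$J(z)=zf'(F(z)),\qquad H(z)=z\sum_{k\ge0}J(z)^k.$$
In the tree with root $X$, let $V$ be the total duration of the nodes at or below a $Y$-node. If $X=Y$, then $V=\tilde T_Y$. Whenever $F$ and $H$ are finite,
$$\mathbb E\big[Ve^{-s\tilde T_X}\big]=\frac{H_{XY}}{H_{YY}}\,(HF)_Y.\tag{6}$$
To see this, sum over a distinguished node counted by $V$. Each edge on the path to that node, with its sibling subtree, contributes an entry of $J$. The subtree at the node contributes an entry of $F$. Weighting by the node's duration contributes one more factor $z$. Finally, split the path at its first visit to $Y$. The initial segments have total weight $H_{XY}/H_{YY}$.

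## 3. The upper bound

**Lemma 4.** If $\tau<\infty$, then $G\Lambda G\le\tau G$.

*Proof.* Apply the determinant form of (1) to $J=A+y\Lambda$ and differentiate at $y=0$. The left side gives $(G\Lambda G)_{XY}$.

Off the diagonal, $\Lambda\le\mu_{\max}A$. So the derivative of $J_\omega$ is at most $N\mu_{\max}A_\omega$. The determinant in the numerator is nonincreasing in $y$. The logarithmic derivative of $1/\det(I-J)$ is $\operatorname{tr}(G\Lambda)$. Thus the derivative of each summand is at most $\tau$ times its value. ∎

**Lemma 5.** Let $V$ be as in (6), and put $a(s)=1-\mathbb Ee^{-sV}$. For all $t>0$,
$$\mathbb P(V\ge t)\le36\,a(1/t)\,e^{-t/(4\tau)}.$$
If $\tau<\infty$, then also
$$\mathbb EV^2\le24\tau\,\mathbb EV,\qquad a(s)\ge\frac{s\,\mathbb EV}6\quad\text{for }0<s\le\frac1{4\tau}.\tag{7}$$

*Proof.* Markov's inequality gives $\mathbb P(V\ge t)\le a(1/t)/(1-e^{-1})$. This proves the tail bound for $t\le4\tau$. We may now assume $\tau<\infty$ and $\mathbb EV>0$.

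Put $\sigma=1/(4\tau)\le1/4$ and $z=1/(1-\sigma)$. By Lemma 4,
$$\hat G:=\sum_{k\ge0}(2\sigma G\Lambda)^kG\le2G,\qquad L\hat G=I+2\sigma\Lambda\hat G.$$
Let $x=\sigma\hat G\mathbf1\le2\sigma\mu$. Then
$$Lx=\sigma\mathbf1+2\sigma x+B[2\sigma\mu]x\ \ge\ \sigma\mathbf1+\sigma x+\tfrac12B[x]x.$$
This says that $zf(\mathbf1+x)\le\mathbf1+x$. By (2), $F(z)\le\mathbf1+2\sigma\mu\le\frac32\mathbf1$.

It follows that $f'(F(z))+\sigma I\le A+2\sigma\Lambda$. Since $\hat G=I+(A+2\sigma\Lambda)\hat G$, we get $\hat G\ge zI+J(z)\hat G$. Iterating gives $H(z)\le\hat G\le2G$. Also $H(z)\ge H(1)=G$. Applying (6) at $s=-\sigma$ and at $s=0$ yields
$$\mathbb E[Ve^{\sigma V}]\le\mathbb E\big[Ve^{\sigma\tilde T_X}\big]\le\frac{2G_{XY}}{G_{YY}}\cdot3\mu_Y=6\,\mathbb EV.$$
This gives the bound on $\mathbb EV^2$. For $s\le\sigma$, Cauchy–Schwarz gives
$$a(s)\ge s\,\mathbb E[Ve^{-sV}]\ge\frac{s(\mathbb EV)^2}{\mathbb E[Ve^{sV}]}\ge\frac{s\,\mathbb EV}6.$$
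Finally, for $t\ge4\tau$ we have $\mathbb P(V\ge t)\le6\,\mathbb EV\,e^{-\sigma t}/t\le36\,a(1/t)e^{-\sigma t}$. ∎

## 4. A criterion for a matching lower bound

Put $M=N2^{N+1}$. We first prove a probabilistic pumping lemma.

**Lemma 6.** Suppose $\tau<\infty$. Let $\hat T$ have the size-biased law of $\tilde T_Y$, that is, $\mathbb P(\hat T\ge t)=\mathbb E[\tilde T_Y;\tilde T_Y\ge t]/\mu_Y$. For all $x>0$ and integers $j\ge1$,
$$\mathbb P(\hat T\ge jx)\ge\big(\mathbb P(\hat T\ge Mx)/M\big)^j.$$

*Proof.* Call a series *basic* if it is $z$, or if it is $1/(1-R(z))$ where $R$ has nonnegative coefficients and $R(1)<1$. Let $\mathcal C_m$ consist of the finite nonnegative combinations of products of at most $m$ basic series.

Let $F^S_X$ be the part of $F_X$ contributed by trees whose labels all lie in $S$. It is zero if $X\notin S$. For $X\in S$, cut a tree at its first non-root $X$-node in preorder, if there is one. This gives
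$$F^S_X=zf_X(F^{S\setminus\{X\}})+R\,F^S_X,$$
where $R$ is the generating function of the remaining contexts. If $F^S_X\ne0$, a smallest tree contributes to the first term, and so $R(1)<1$. Solving for $F_X^S$ and using induction on $|S|$ gives $F^S_X\in\mathcal C_{2^{|S|+1}-2}$.

Thus the entries of $J$ and $zF$ lie in $\mathcal C_{2^{N+1}-1}$. Expand $(HF)_Y$ by the first form of (1). Each term has at most $N$ such entries and at most $N$ basic loop factors. Hence $(HF)_Y\in\mathcal C_M$.

By (6), $(HF)_Y/\mu_Y$ at $z=1/(1+s)$ is the Laplace transform of $\hat T$. After normalization, a basic series is the transform of either an exponential variable or a sum of a geometric number (possibly zero) of i.i.d. nonnegative variables. So $\hat T$ is a mixture of sums of at most $M$ such variables.

Each such variable $Z$ satisfies
$$\mathbb P(Z\ge x+y)\ge\mathbb P(Z\ge x)\,\mathbb P(Z\ge y).$$
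This is the classical "new worse than used" property (see [9]). For a geometric sum, stop when the partial sum first reaches $x$; the remainder is an independent copy of $Z$.

In a given mixture component, let $b$ be the largest value of $\mathbb P(Z\ge x)$ among the summands. In that component, $\mathbb P(\hat T\ge Mx)\le Mb$ and $\mathbb P(\hat T\ge jx)\ge b^j$. Average over the components and apply Jensen's inequality. ∎

**Lemma 7.** Let $0<\eta\le1$ and $\tau\le\theta\le\infty$. Suppose that $w_Y(s)\ge\eta\,u_Y(s)$ for all positive $s\ge1/(4\theta)$. Then for all $t>0$,
$$\mathbb P(\tilde T_Y\ge t)\ge\frac{\eta^2}{12}\,u_Y(1/t)\,e^{-\kappa t/\theta},\qquad\kappa=\frac{2M}\eta\ln\frac{24M}{\eta^2}.$$

*Proof.* By (5),
$$w_Y(s)\le\mathbb P(s\tilde T_Y\ge\eta/2)+\tfrac\eta2u_Y(s).$$
Put $t_0=2\eta\theta$. For $t\le t_0$, take $s=\eta/(2t)$ and use concavity to obtain
$$\mathbb P(\tilde T_Y\ge t)\ge\frac\eta2\,u_Y\Big(\frac\eta{2t}\Big)\ge\frac{\eta^2}4u_Y(1/t).\tag{8}$$

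Now let $t>t_0$, so that $\theta<\infty$. The first inequality in (8), together with (7), gives
$$\mathbb P(\hat T\ge t_0)\ge\frac{t_0}{\mu_Y}\cdot\frac\eta2\cdot\frac{\mu_Y}{24\theta}=\frac{\eta^2}{24}.$$
Apply Lemma 6 with $x=t_0/M$ and $j=\lceil Mt/t_0\rceil\le Mt/(\eta\theta)$. It gives $\mathbb P(\hat T\ge t)^2\ge e^{-\kappa t/\theta}$. By Cauchy–Schwarz and (7),
$$\mathbb P(\tilde T_Y\ge t)\ge\frac{\mu_Y^2\,\mathbb P(\hat T\ge t)^2}{\mathbb E\tilde T_Y^2}\ge\frac{\mu_Y}{24\theta}\,e^{-\kappa t/\theta}.$$
Since $u_Y(1/t)\le\mu_Y/(2\eta\theta)$, the claim follows. ∎

## 5. Some symbol satisfies the criterion

Put $D(s)=sI+B[u(s)]$, which is nondecreasing in $s$. Differentiating (4) gives $(L+D)u'=\mathbf1-u$. Combining this with (4), we obtain
$$(L+\tfrac12D)u=s(\mathbf1-\tfrac12u)>0,\qquad(L+D)w=su+\tfrac12B[u]u\ge\tfrac12Du.\tag{9}$$

Since $B[u]\le A$, the matrix $L+yD$ is a Z-matrix for $0\le y\le1$. Discarding nonpositive off-diagonal terms in (9) shows that, for $S\subseteq\Gamma$ and $\frac12\le y\le1$,
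$$(L+yD)_S\,u_S>0,\qquad(L+D)_S\,w_S\ge\tfrac12D_Su_S.\tag{10}$$
In particular, these submatrices are M-matrices. Define
$$\beta_S(s)=1-\frac{\det L_S}{\det(L+D(s))_S}.$$
Then $\beta_\emptyset=0$, and $\beta_S$ is nondecreasing in $s$.

**Lemma 8.** For $Y\in S$ and $s>0$,
$$\beta_S(s)\le\beta_{S\setminus\{Y\}}(s)+6^N\,\frac{w_Y(s)}{u_Y(s)}.$$

*Proof.* Fix $y\in[\frac12,1]$, and put $P=(L+yD)_S$ and $Q=(L+D)_S$. Let $g$ be column $Y$ of $P^{-1}$. Let $c=\max_{X\in S}g_X/u_X>0$.

At an index $X$ attaining this maximum, the sign pattern of $P$ gives $(Pg)_X\ge c(Pu_S)_X>0$. Since $Pg$ vanishes outside $Y$, we must have $X=Y$. Hence $g\le cu_S$ with $c=(P^{-1})_{YY}/u_Y$.

Now $P^{-1}-Q^{-1}=(1-y)Q^{-1}D_SP^{-1}$. By (10),
$$0\le(P^{-1})_{YY}-(Q^{-1})_{YY}\le\frac c2\,(Q^{-1}D_Su_S)_Y\le c\,w_Y=(P^{-1})_{YY}\frac{w_Y}{u_Y}.$$

Let $d_S(y)=\det(L+yD)_S/\det(L+D)_S$. This is a polynomial of degree at most $N$, with values in $(0,1]$ on $[\frac12,1]$. On that interval Cramer's rule gives
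$$\frac{d_S(y)}{d_{S\setminus\{Y\}}(y)}=\frac{(Q^{-1})_{YY}}{(P^{-1})_{YY}}\in\Big[1-\frac{w_Y}{u_Y},\,1\Big].$$
So the polynomial $r=d_{S\setminus\{Y\}}-d_S$ satisfies $|r|\le w_Y/u_Y$ on $[\frac12,1]$.

By the extremal property of Chebyshev polynomials [10], a real polynomial of degree at most $N$ that is bounded by 1 on $[-1,1]$ has absolute value at most $(3+\sqrt8)^N\le6^N$ at $-3$. The substitution $y\mapsto4y-3$ therefore gives $|r(0)|\le6^Nw_Y/u_Y$. Finally, $r(0)=\beta_S-\beta_{S\setminus\{Y\}}$. ∎

Because $\beta_S$ is monotone, Lemma 8 can be applied at a different scale for each symbol.

**Lemma 9.** For any positive numbers $(s_Y)_{Y\in\Gamma}$,
$$\beta_\Gamma\big(\min_Ys_Y\big)\le6^N\sum_Y\frac{w_Y(s_Y)}{u_Y(s_Y)}.$$

*Proof.* Number the symbols so that $s_1\ge\dots\ge s_N$. Put $S_j=\{1,\dots,j\}$ and $s_0=s_1$. Lemma 8 and monotonicity give
$$\beta_{S_j}(s_j)\le\beta_{S_{j-1}}(s_{j-1})+6^Nw_j(s_j)/u_j(s_j).$$
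Sum over $j$. ∎

**Proposition 10.** Put $\eta=1/(60N6^N)$. Some symbol $Y$ satisfies $w_Y(s)\ge\eta\,u_Y(s)$ for all positive $s\ge\sigma:=1/(4\tau)$.

*Proof.* First suppose $\tau<\infty$ and $N\mu_{\max}\ge\tau/2$. Choose $Y$ with $\mu_Y=\mu_{\max}$. For $s\ge\sigma$, (7) gives $u_Y(s)\ge u_Y(\sigma)\ge1/(48N)$. Hence $w_Y/u_Y\ge u_Y/2\ge\eta$.

In the remaining cases we claim that $\beta_\Gamma(s)\ge1/60$ for all positive $s\ge\sigma$. If $\tau=\infty$, then $\det L=0$ and $\beta_\Gamma=1$.

Otherwise $\operatorname{tr}(G\Lambda)\ge\tau/2$. By (7), $D(\sigma)\ge\Lambda/(24\tau)$. By Lemma 4, $(G\Lambda)^k\le\tau^{k-1}G\Lambda$. Monotonicity of the determinant and the series for $\ln\det$ give
$$\ln\frac{\det(L+D(\sigma))}{\det L}\ge\ln\det\Big(I+\frac{G\Lambda}{24\tau}\Big)\ge\frac{\operatorname{tr}(G\Lambda)}{24\tau}\Big(1-\sum_{k\ge1}24^{-k}\Big)>\frac1{51}.$$
Thus $\beta_\Gamma(\sigma)>1-e^{-1/51}>1/60$, proving the claim.

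If the proposition failed, every $Y$ would have a positive $s_Y\ge\sigma$ with $w_Y(s_Y)/u_Y(s_Y)<\eta$. Lemma 9 would give $\beta_\Gamma(\min_Ys_Y)<1/60$, a contradiction. ∎

## 6. Proof of Theorem 1

Let $V_i$ be the total duration of the nodes counted by $T_i$. Then $\tilde T=\sum_iV_i$ and $a_i(s)=1-\mathbb Ee^{-sV_i}$. If $X_0$ has been erased in $\Delta_i$, then $V_i=0$. Otherwise $V_i$ is the variable $V$ of Lemma 5 for $\Delta_i$, with $X=X_0$ and $Y=Y_i$. Write $\tau_i=\tau(\Delta_i)$.

**Upper bound.** For any ordering,
$$\mathbb P(\tilde T\ge t)\le\sum_i\mathbb P(V_i\ge t/N)\le36\sum_ia_i(N/t)\,e^{-t/(4N\tau_i)}\le36\,\Phi\Big(\frac t{4N}\Big).$$

**Lower bound.** Choose $Y_1,Y_2,\dots$ successively by applying Proposition 10 to $\Delta_1,\Delta_2,\dots$. The constants $\eta$ and $\kappa$ for $N$ symbols remain valid for smaller alphabets. By Lemma 7, in $\Delta_i$ we have
$$\mathbb P(\tilde T_{Y_i}\ge t)\ge c_i\,u_{Y_i}(1/t),\qquad c_i=\frac{\eta^2}{12}e^{-\kappa t/\tau_i}\le1.$$

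Let $\xi$ count the $Y_i$-nodes with no proper $Y_i$-ancestor in the $\Delta_i$-tree rooted at $X_0$. Given $\xi$, the variable $V_i$ is a sum of $\xi$ independent copies of $\tilde T_{Y_i}$.

The function $g(y)=1-\mathbb E(1-y)^\xi$ is nondecreasing and concave on $[0,1]$, with $g(0)=0$. Moreover $a_i=g\circ u_{Y_i}$. Considering the largest of the $\xi$ copies gives
$$\mathbb P(V_i\ge t)\ge g\big(\mathbb P(\tilde T_{Y_i}\ge t)\big)\ge g\big(c_iu_{Y_i}(1/t)\big)\ge c_i\,a_i(1/t).$$
Therefore
$$\mathbb P(\tilde T\ge t)\ge\frac1N\sum_i\mathbb P(V_i\ge t)\ge\frac{\eta^2}{12N}\,\Phi(\kappa t).$$
The function $\Phi$ is nonincreasing. So both statements follow, using (3), with $K=\max\{12N/\eta^2,\,4\kappa\}=2^{O(N)}$. ∎

**Remark.** The constant $K$ must be exponential in the statement as given. Take the deterministic rules $Z_i\to Z_{i-1}Z_{i-1}$ and $Z_1\to\varepsilon$, with start symbol $Z_N$. Then $T=2^N-1$. Every ordering has $a_1(s)\ge s/(1+s)$ and $\tau_1\ge2^N-1$. Letting $n\to\infty$ in the lower bound forces $K\ge\tau_1$.

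## 7. Proof of Theorem 2

### A balance identity

Let $\emptyset\ne S\subseteq\Gamma$ and $\delta=1-\rho(A_S)\ge0$. By Perron–Frobenius there is a nonzero row vector $\ell\ge0$ with $\ell A_S=(1-\delta)\ell$. For a word $\alpha$, let $\Pi_S(\alpha)$ be the product of $1-u_Y$ over its letters in $S$.

The equation for $u$ reads
$$u_X=s(1-u_X)+\sum_{X\xrightarrow{q}\alpha}q\,\big(1-\Pi_S(\alpha)\Pi_{S^c}(\alpha)\big).$$
Write $1-\Pi_S\Pi_{S^c}=(1-\Pi_S)+\Pi_S(1-\Pi_{S^c})$, multiply by $\ell_X$ and sum. This gives
$$\sum_{X\in S}\ell_X\Big(\delta u_X+\sum_{\substack{X\xrightarrow{q}YZ\\Y,Z\in S}}q\,u_Yu_Z\Big)=\sum_{X\in S}\ell_X\Big(s(1-u_X)+\sum_{X\xrightarrow{q}\alpha}q\,\Pi_S(\alpha)\big(1-\Pi_{S^c}(\alpha)\big)\Big).\tag{11}$$

Since $T$ is unbounded and almost surely finite, some symbol has two rules, so $p\le1/2$. In the rest of this section, $\lesssim$ and $\asymp$ hide factors $p^{-O(N)}$.

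### Step 1: reduction to chains

For a chain $\pi$, let $\Delta^\pi$ have alphabet $C_1\cup\dots\cup C_k$. In the rules of $C_i$, erase all symbols outside $C_i\cup C_{i+1}$, where $C_{k+1}=\emptyset$.

The resulting tree is a pruning of the original tree, and every original node survives for some chain. Its duration $\tilde T^\pi$ therefore satisfies
$$\max_\pi\tilde T^\pi\le\tilde T\le\sum_\pi\tilde T^\pi.\tag{12}$$
There are at most $2^N$ chains. In Steps 2–4 we work in one $\Delta^\pi$ and write $U=U_\pi$ and $\gamma=\gamma_\pi$.

### Step 2: the Laplace transform

Let $0<s\le1$. Put $x_i=\max_{X\in C_i}u_X(s)$ and $x_{k+1}=s$. All these numbers lie in $[s/2,1]$.

Along any edge $X\to Y$ we have $u_X\ge p\,u_Y$. So $u_X\ge p^{|C_i|}x_i$ on $C_i$. Apply (11) with $S=C_i$ and $\max_X\ell_X=1$. Along any edge $X\to Y$ inside $C_i$ we have $\ell_Y\ge p\,\ell_X$. So all entries of $\ell$ are at least $p^{|C_i|}$.

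The left side of (11) is $\asymp\delta_ix_i+x_i^2$. This is immediate if some rule of $C_i$ has two children in $C_i$. Otherwise the row sums of $A_{C_i}$ are at most 1, and termination forces one of them to be at most $1-p$. Then
$$\delta_i\,\ell\mathbf1=\ell(\mathbf1-A_{C_i}\mathbf1)\ge p\min_X\ell_X.$$
Thus $\delta_i\asymp1$, and the same estimate holds.

The right side of (11) is $\lesssim x_{i+1}$ and $\gtrsim(1-x_i)x_{i+1}$. For the latter bound, use a rule with a child in $C_{i+1}$, or the term $s(1-u_X)$ when $i=k$. If $x_i\ge1/2$, then $x_i^2\ge x_{i+1}/4$ holds trivially. In all cases,
$$\delta_ix_i+x_i^2\asymp x_{i+1},\qquad\text{so}\qquad x_i\asymp\varphi_{\delta_i}(x_{i+1}).$$
The loss at this step is only $p^{-O(|C_i|+|C_{i+1}|)}$. Since $\varphi_\delta(cx)\le c\,\varphi_\delta(x)$ for $c\ge1$, the total loss along the chain is $p^{-O(N)}$. Hence
$$u_{X_0}(s)\asymp U(s)\qquad(0<s\le1).\tag{13}$$

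### Step 3: the time scale

Suppose $\gamma>0$. Dividing the estimates of Step 2 by $s$ and letting $s\to0$ gives $\mu_X\asymp m_i:=1/(\delta_i\cdots\delta_k)$ on $C_i$.

The matrices $G$ and $\Lambda$ are block triangular. The entries of $\Lambda_{C_i}$ are $\lesssim m_i$. Those of $G_{C_i}$ are $\lesssim1/\delta_i$, because $\ell G_{C_i}=\ell/\delta_i$. Thus
$$\tau\lesssim\max_i m_i/\delta_i=1/\gamma.$$
Choose $c\ge1$, with $c\lesssim1$, so that $\theta:=c/\gamma\ge\tau$. If $\gamma=0$, take $c=1$ and $\theta=\infty$.

### Step 4: the criterion of Lemma 7

The function $U$ is continuous, increasing and piecewise a constant times a power of $s$. Its exponent is at most $1/2$ unless every $\varphi_{\delta_i}$ uses its linear branch. That requires $s/(\delta_{i+1}\cdots\delta_k)\le\delta_i^2$ for all $i$, which means $s\le\gamma$.

For positive $s\ge1/(4\theta)$ we have $4cs\ge\gamma$. So for $\lambda\ge1$,
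$$U(\lambda s)\le U(4c\lambda s)\le\sqrt\lambda\,U(4cs)\le4c\sqrt\lambda\,U(s).$$
Write $u=u_{X_0}$ and $w=w_{X_0}$. By (13), there is an integer $\lambda\ge2$, with $\lambda\lesssim1$, such that $u(\lambda s)\le\frac\lambda2u(s)$ whenever also $s\le1/\lambda$. With $y=1-e^{-s\tilde T^\pi}$, (5) then gives
$$\tfrac\lambda2u(s)\le\lambda u(s)-u(\lambda s)=\mathbb E\big[\lambda y-1+(1-y)^\lambda\big]\le\tfrac{\lambda^2}2\mathbb Ey^2\le\lambda^2w(s).$$
For $s\ge1/\lambda$ we have $w/u\ge u/2\ge1/(2\lambda+2)$. So Lemma 7 applies with $\eta=1/(2\lambda+2)$.

Lemmas 5 and 7 now give, for some $c'\lesssim1$ and all $t>0$,
$$u(1/t)\,e^{-c'\gamma t}\lesssim\mathbb P(\tilde T^\pi\ge t)\lesssim u(1/t)\,e^{-\gamma t/c'}.\tag{14}$$

### Step 5: discrete time

Since $T$ is unbounded, some run has at least $n$ steps, so $\mathbb P(T\ge n)\ge p^n$. Put $r=\lceil\ln(1/p)\rceil$. By (3),
$$\mathbb P(\tilde T\ge4rn)\le\mathbb P(T\ge rn)+p^n\le2\,\mathbb P(T\ge n).$$
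Together with (3) and (12), this gives
$$\tfrac12\max_\pi\mathbb P(\tilde T^\pi\ge4rn)\le\mathbb P(T\ge n)\le2\sum_\pi\mathbb P\big(\tilde T^\pi\ge n/2^{N+1}\big).$$
By concavity, dilating the argument of $u$ changes its value by at most the dilation factor. Now (14) and (13) prove the theorem. ∎

## 8. Proof of Theorem 3

### Part (a)

We may assume $n\ge m$. Put $s=1/m$, $\lambda=m/n$ and
$$b=\min_X(1-u_X(s))\ge\tfrac12(1+1/m)^{-m}\ge\frac1{2e}.$$
The ratios $r_X=u_X(\lambda s)/u_X(s)$ lie in $[\lambda,1]$. Number the symbols so that $r_1\le\dots\le r_N$, and put $r_0=\lambda$.

For $0\le j<N$, apply (11) with $S=\{j+1,\dots,N\}$, at both $s$ and $\lambda s$. The left side at $\lambda s$ is at least $r_{j+1}^2$ times its value at $s$.

The right side is a nonnegative combination of terms of the forms
$$s(1-u_X),\qquad u_Z,\qquad(1-u_X)u_Z,$$
with $Z\notin S$ and $X$ arbitrary. For a rule with two children $Y,Z\notin S$, this uses $1-(1-u_Y)(1-u_Z)=u_Y+(1-u_Y)u_Z$. Each term at $\lambda s$ is at most $r_j/b$ times its value at $s$.

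Both sides of (11) are positive, so $r_{j+1}^2\le r_j/b$. Equivalently, $(br_{j+1})^2\le br_j$. Induction gives $r_N\le\lambda^{2^{-N}}/b$. Since $(1+1/n)^{-n}\le1/2$,
$$\mathbb P(T\ge n)\le2u_{X_0}(1/n)\le2\,\frac{1-b}b\,\lambda^{2^{-N}}\le9\,(m/n)^{2^{-N}}.$$

**Optimality.** Take the rules $Z_i\xrightarrow{1/2}Z_iZ_i$ and $Z_i\xrightarrow{1/2}Z_{i-1}$ for $1\le i\le N$, where $Z_0$ denotes the empty word. By [1, Section 4], this system terminates almost surely and $\mathbb P(T_{Z_N}\ge n)\ge c_Nn^{-2^{-N}}$ for some $c_N>0$. Fix $m$ with $\mathbb P(T_Y\le m)>1/2$ for all $Y$.

Move probability $\delta$ from each doubling rule to the other rule. The spectral radius becomes $1-2\delta$. Then move probability $\delta'\in(0,\delta)$ from $Z_1\to\varepsilon$ to a new rule $Z_1\to Z_N$, with $\delta'$ small enough to keep the spectral radius below 1.

The new system is strongly connected and terminates almost surely. For fixed $n$, the probabilities $\mathbb P(T_Y\ge n)$ converge to their original values as $\delta\to0$. In particular, the same $m$ works for small $\delta$. A uniform bound with a larger exponent would pass to the limit and contradict the lower bound above.

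### Part (b)

Write $E=\mu_{\max}$ and put
$$y=\sqrt{\frac{E+1}{E-1}},\qquad z=\frac E{\sqrt{E^2-1}},\qquad x_X=y^{\mu_X/E}.$$
For a random rule of $X$, the sum of $\mu$ over the children lies in $[0,2E]$ and has mean $\mu_X-1$. By convexity of the exponential,
$$f_X(x)\le1+\frac{\mu_X-1}{2E}(y^2-1)=1+\frac{\mu_X-1}{E(E-1)}.$$
The function
$$g(v)=\ln\Big(1+\frac{v-1}{E(E-1)}\Big)-\frac vE\ln y$$
is concave on $[1,E]$, and
$$g'(E)=\frac1{E^2-1}-\frac{\ln y}E=\sum_{k\ge1}E^{-2k}\Big(1-\frac1{2k-1}\Big)\ge0.$$
Hence $g(\mu_X)\le g(E)=-\ln z$, which gives $zf(x)\le x$. By (2), $\mathbb Ez^T\le y$. Markov's inequality yields
$$\mathbb P(T\ge n)\le yz^{-n}=(1+1/E)\,(1-E^{-2})^{(n-1)/2}.$$

**Optimality.** Take $X\xrightarrow{q}XX$ and $X\xrightarrow{1-q}\varepsilon$ with $q=(E-1)/(2E)$. Then $\mathbb ET=E$ and
$$\mathbb P(T=2k+1)=\frac1{k+1}\binom{2k}kq^k(1-q)^{k+1}=\Theta\big(k^{-3/2}(1-E^{-2})^k\big).$$
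So the rate cannot be improved. ∎
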